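\documentclass[amsmath,amssymb,aps,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\PW}{\mathcal P_W}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Coupling-independent convergence of the renormalized dual basis for 2+1D compact quantum electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamiltonian simulations of lattice gauge theories retain finitely many states of each gauge degree of freedom. The best existing error bounds require a number of states that grows as $1/g$ at weak coupling $g$. The Renormalized Dual Basis (RDB) of Miranda-Riaza, Fontana and Celi avoids this growth in numerical tests. In this paper, we prove that it does so for pure $\text{U}(1)$ gauge theory in 2+1D. With $d$ states per plaquette, the vacuum weight discarded on a plaquette is at most $64e^{-d/2}$, for every coupling and every open rectangular lattice. No spectral gap is assumed. Related bounds hold on tori, for low-energy spectra and for real-time evolution. Towards the continuum limit, they reduce the sufficient local dimension from about $a^{-1/2}$ to $O(\log(1/a))$ in the lattice spacing $a$. We also show that no local basis converges faster than exponentially uniformly in $g$, and that the RDB family contains the optimal basis as $g\to0$.
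\end{abstract}

\maketitle

\section{Introduction}

The Hamiltonian formulation of lattice gauge theories (LGTs) \cite{KS} gives tensor networks and quantum processors access to real-time and finite-density physics \cite{Banuls,Meth}. For a continuous gauge group, both tools need a truncation of the local Hilbert space. The truncation is most demanding at weak coupling, where the continuum limit lies and the electric field fluctuates over a range of order $1/g$. One would like a number of states per site that does not grow in this limit, together with an error bound that stays valid on large lattices.

These two goals have so far been pursued separately. Rigorous bounds are mostly formulated in the electric basis \cite{Tong,Abrahamsen}; see also the estimates of Refs.~\cite{Ciavarella,Yang}. For low-energy states of the $\text{U}(1)$ theory, Fang and Tong recently proved that an electric cutoff of order $g^{-1}$, up to logarithms, is sufficient \cite{FangTong}. Liang and Qian improved its coefficient in 3+1D and found the sharp dependence on the precision at fixed $g$ \cite{LiangQian}. Schemes adapted to weak coupling use instead the dual, plaquette formulation \cite{Kaplan,Haase,BauerGrabowska}. Among them, the Renormalized Dual Basis (RDB) retains the lowest eigenstates of a single plaquette with an adjustable coupling \cite{Fontana,RDB}. In Ref.~\cite{RDB}, three states per plaquette gave per-mille precision on $4\times4$ and $2\times30$ lattices. Single-plaquette bases have since been tested against Monte Carlo \cite{Jakobs} and applied to step scaling \cite{Negro}. To our knowledge, the evidence for their efficiency across couplings and volumes is entirely numerical.

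Here we prove that the RDB meets both goals for compact quantum electrodynamics (cQED) in 2+1D. In the pure gauge theory it converges exponentially in the number of retained states, with a rate that depends neither on the coupling nor on the volume. This removes the factor $1/g$ from the sufficient local dimension of Ref.~\cite{FangTong} in two spatial dimensions. It also replaces the convergence law fitted in Ref.~\cite{RDB} with a proven and asymptotically faster one. All results are analytical, and the numbers we quote are evaluations of explicit formulas.

The paper is organized as follows. In Sec.~\ref{setup} we recall the dual Hamiltonian and the RDB. In Sec.~\ref{performance} we state the convergence bounds, discuss their optimality and include charges. In Sec.~\ref{large} we give volume-independent errors for the energy density and the plaquette. We conclude in Sec.~\ref{conclusions}. The Appendices contain the proofs.

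\section{\label{setup}Renormalized Dual Basis for compact Quantum Electrodynamics}

\subsection{The dual Hamiltonian}

We work in lattice units. The set of plaquettes $\Lambda$ is either an open $\ell\times\ell'$ rectangle with $\ell\le\ell'$, or an $\ell\times\ell$ torus with $\ell\ge2$ and no winding flux. Once the Gauss law is solved \cite{Kaplan,Haase,RDB}, each of the $N$ independent plaquettes carries an angle $\theta_p$ and a rotator $R_p=-i\partial_{\theta_p}$. On the rectangle all plaquettes are independent. On the torus, the angle of a reference plaquette $p_R$ is minus the sum of the others. The pure gauge Hamiltonian is
\begin{equation}
H=H_E+H_B=\frac{g^2}{2}\,R\cdot KR+\sum_{p\in\Lambda}V_p,\qquad V_p=\frac{1-\cos\theta_p}{g^2}.
\label{H}
\end{equation}
Here $K>0$ is the restriction to the independent plaquettes of the Laplacian $\Delta=4-A$, and $A_{pq}$ counts the links shared by distinct plaquettes $p$ and $q$. We denote the eigenvalues of $H$ by $E_0<E_1\le\dots$, its vacuum by $\psi_0$, and its spectral projector on $[E_0,E_0+W]$ by $\PW$. As in Ref.~\cite{RDB}, the plaquette operator is $\square=g^2H_B/(2|\Lambda|)$.

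The lattice enters our bounds through a few constants. Let $e_p=\delta_p$ on the rectangle and $e_p=\delta_p-\delta_{p_R}$ on the torus, where $\delta_p$ is the unit vector at $p$. We define
\begin{equation}
\kappa_p=e_p\cdot\Delta^{-1/2}e_p,\qquad \kappa=\max_p\kappa_p,\qquad G=\max_p\,e_p\cdot\Delta^{-1}e_p,\qquad \xi=\max\Big\{1,\frac{\kappa}{0.65}\Big\}.
\end{equation}
Appendix~\ref{lattice} shows that $\xi=1$ on every rectangle, $\xi<1.54$ on the minimal ($2\times2$) torus, and $\xi<6.2$ on every torus. In all cases $1/4\le G\le2(1+\ln\ell)$.

\subsection{The local basis}

The RDB is built from the single-plaquette Hamiltonian
\begin{equation}
h_p=2b_p^2R_p^2+\frac{1-\cos\theta_p}{b_p^2},
\label{h}
\end{equation}
whose basis parameter $b_p$ is called $g_{\bf n}$ in Ref.~\cite{RDB}. Let $\Pi_p$ project on its lowest $d=L_{\max}+1$ eigenstates, and set $Q_p=1-\Pi_p$ and $\Pi=\prod_p\Pi_p$. The truncated Hamiltonian $H^{(d)}$ is $\Pi H\Pi$ on the range of $\Pi$, with eigenvalues $E_k^{(d)}$. Unless stated otherwise, we allow any parameters with
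\begin{equation}
4/5\le g^2/b_p^2\le5/4.
\label{range}
\end{equation}
This includes the unoptimized choice $b_p=g$. We call \emph{optimized RDB} any choice, inside or outside this range, whose ground-state energy does not exceed that of $b_p=g$. The variational optimum of Ref.~\cite{RDB} is of this kind. We write $\hat g=\max\{1,g\}$, so that $\hat g=1$ throughout the weak-coupling regime.

\section{\label{performance}Performance of the renormalized dual basis}

\subsection{Discarded weight}

Our main result bounds the part of a low-energy state that the truncation removes.

\begin{theorem}\label{T1}
For every lattice above, every $g>0$, $W\ge0$ and $d\ge1$, and every independent plaquette $p$,
\begin{equation}
\|Q_p\PW\|\le\delta\equiv8\exp\Big(8GW-\frac{d}{4\xi}\Big).
\label{main}
\end{equation}
If $d\ge3\xi$, then also $\|h_p^{1/2}Q_p\PW\|\le\hat g\,d\,\delta$.
\end{theorem}

For the vacuum of an open lattice, $W=0$ and $\xi=1$. The discarded weight is then at most $64e^{-d/2}$, whatever the coupling and the size.

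The proof, given in Appendices~\ref{single}--\ref{proof}, has three steps.
\begin{enumerate}
\item[I)] Low-energy states are concentrated on $|\theta_p|\lesssim g$. We show this with a local comparison of vacuum energies and an Agmon weight \cite{Agmon}. It is a magnetic counterpart of the electric argument of Ref.~\cite{FangTong}; related comparisons appear in Refs.~\cite{Abrahamsen,Yang}.
\item[II)] Their wave functions grow in a controlled way at complex $\theta_p$. We use a complex translation in the manner of McBryan and Spencer \cite{McBryan}, spread over space and Euclidean time. The spreading in time makes the vacuum bound depend on $\kappa$, which stays finite, and not on $G$, which can grow with the lattice.
\item[III)] The two properties together force exponential decay in the eigenbasis of $h_p$. For the harmonic oscillator, implications of this type are known \cite{Vemuri}. We need one that holds for the Mathieu operator \eqref{h} at all couplings, and we derive it from a wave equation.
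\end{enumerate}
The width $g$ in step I and the electric width $1/g$ in step II compensate each other, so the coupling drops out.

\subsection{Spectrum and real-time evolution}

Theorem~\ref{T1} controls the quantities computed in a simulation. Let $\mathcal N=N$ on the rectangle and $\mathcal N=N^2$ on the torus.

\begin{theorem}\label{T2}
Let $d\ge3\xi$. For every normalized $\psi=\PW\psi$ and every real $t$,
\begin{equation}
\big\|e^{-itH^{(d)}}\Pi\psi-e^{-itH}\psi\big\|\le\big(1+10\,\mathcal N\hat g^2d^2|t|\big)\sqrt N\,\delta .
\label{dyn}
\end{equation}
If $N\delta^2\le1/2$, every level $E_k\le E_0+W$ satisfies
\begin{equation}
0\le E_k^{(d)}-E_k\le\big(4W+14\,\mathcal N\hat g^2d^2\big)N\delta^2 .
\label{spec}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{errors}. For all $g\le1$, an error $\epsilon$ is therefore reached with
\begin{equation}
d=O\Big(1+GW+\log\frac{N(1+|t|)}{\epsilon}\Big).
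\end{equation}
Consider the continuum limit $g^2=e^2a$ at fixed charge $e$, box size, physical energy, physical time and error. Then $GW\to0$, and $d=O(\log(1/a))$ suffices, that is, $O(\log\log(1/a))$ qubits per plaquette. In the same limit, Ref.~\cite{FangTong} requires of order $\sqrt{a^{-1}\log(1/a)}$ states per link.

The gain is visible at finite parameters. Take a $16\times16$ lattice with $W=1/16$, $t=16$ and $\epsilon=10^{-3}$. On the torus, Table~1 of Ref.~\cite{FangTong} certifies $79$ states per link at $g=0.3$ and $481$ at $g=0.05$. On the open lattice of the same size, Eq.~\eqref{dyn} certifies $d=150$ states per plaquette for all $g\le1$.

\subsection{Hilbert space size and optimality}

We now ask whether another local basis could do better. Let $\rho_p$ be the reduced vacuum state of plaquette $p$, and define
\begin{equation}
\mu_p=(\Delta^{1/2})_{pp},\qquad \zeta_p=\frac{\sqrt{\kappa_p\mu_p}-1}{\sqrt{\kappa_p\mu_p}+1}.
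\end{equation}

\begin{theorem}\label{T3}
Fix the lattice, $p$ and $d$. For any rank-$d$ projectors $\tilde\Pi(g)$ on plaquette $p$,
\begin{equation}
\liminf_{g\to0}\operatorname{tr}\big[(1-\tilde\Pi(g))\rho_p\big]\ge\zeta_p^{\,d}.
\end{equation}
The RDB with $b_p=g\,(\mu_p/4\kappa_p)^{1/4}$ attains this value in the limit. In contrast, the weight retained by an electric cutoff $|R_p|\le n_E$ tends to zero whenever $g\,n_E\to0$.
\end{theorem}

The proof, in Appendix~\ref{weak}, uses the known thermal form of reduced oscillator states \cite{Srednicki} and the density-matrix criterion for local bases \cite{Zhang}. On every rectangle with $N\ge2$ we have $\zeta_p>0$. Hence, no local basis converges faster than exponentially uniformly in $g$, and the scaling $d\propto\log(1/\epsilon)$ is optimal. Faster convergence at \emph{fixed} $g$, as in Ref.~\cite{LiangQian}, is compatible with this statement.

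In the bulk of a large open lattice,
\begin{equation}
\kappa_p\to0.6429,\qquad\mu_p\to1.916,\qquad\zeta_p\to0.052,\qquad b_p/g\to0.929 .
\end{equation}
This parameter lies in the range \eqref{range}. It minimizes the discarded weight, and need not coincide with the minimizer of the truncated energy. Three states then discard a weight of about $1.4\times10^{-4}$, in line with the precision observed in Ref.~\cite{RDB}. On the minimal torus, $\zeta_p\simeq0.094$ for the two neighbors of $p_R$ and $\zeta_p\simeq0.133$ for the remaining plaquette.

The main benchmark of Ref.~\cite{RDB} is the relative precision of the plaquette. Let $\av{\square}^{(d)}$ be its value in a ground state of $H^{(d)}$.

\begin{corollary}\label{C1}
There are constants $C$ and $d_0$, depending only on the lattice, such that for all $g>0$ and $d\ge d_0$ the optimized RDB satisfies
\begin{equation}
\frac{|\av{\square}^{(d)}-\av{\square}|}{\av{\square}}\le C\,d\,e^{-d/(4\xi)}.
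\end{equation}
\end{corollary}

On the minimal torus the truncated space has dimension $\mathcal D=d^3$, so the error is $O(e^{-\mathcal D^{1/3}/7})$ uniformly in the coupling. This is asymptotically smaller than any law $\exp(-c\log^\alpha\mathcal D)$, the form fitted in Ref.~\cite{RDB} with $\alpha\simeq2.5$ for the RDB and $\alpha\simeq3.2$ for its improved version.

\subsection{Static and dynamical charges}

Charges shift the electric field on each link. After completing the square, the dual Hamiltonian takes the form
\begin{equation}
H_c=\frac{g^2}{2}(R+\varrho)\cdot K(R+\varrho)+E_C+H_B+M(\theta).
\label{Hc}
\end{equation}
For static charges or winding flux, $\varrho$ is a real vector, $M=0$, and the Coulomb energy $E_C$ is a constant that we drop. For staggered fermions on a rectangle, $\varrho$ and $E_C\ge0$ are diagonal in the occupation basis and vanish on the bare fermionic vacuum. The mass and hopping terms form $M(\theta)$, a matrix-valued trigonometric polynomial. Neither $\varrho$ nor $M$ depends on $g$.

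\begin{corollary}\label{C2}
Equation~\eqref{main} holds for the spectral projector of $H_c$ on $(-\infty,E_0+W]$, with $\delta$ multiplied by a factor independent of $g$, $d$ and $W$. For static sources this factor is $e^{|\varrho_p|}$. For dynamical fermions it depends on the lattice, the mass and the hopping.
\end{corollary}

With fermions, the choice $W=\sup_\theta\|M(\theta)\|$ includes the ground state, as one sees by using $\psi_0$ times the bare vacuum as a trial state. The coupling-independent rate thus extends to the cQED plaquette studied in Refs.~\cite{Meth,RDB}.

\section{\label{large}Large scale bounds for the pure gauge Hamiltonian}

The factors of $N$ in Theorem~\ref{T2} arise because it controls the whole many-body state. For intensive quantities they can be removed.

\begin{theorem}\label{T4}
On every open rectangle, for all $g>0$ and $d\ge3$, the optimized RDB satisfies
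\begin{equation}
0\le\frac{E_0^{(d)}-E_0}{N}\le\epsilon_d\equiv30\,\hat g\,d\,e^{-d/4}.
\label{density}
\end{equation}
Moreover, let $0<s<1$ and $g_\pm=g(1\mp s)^{-1/4}$. In terms of the exact expectation values at the couplings $g_\pm$,
\begin{equation}
\av{\square}_{g_-}-\frac{g^2\epsilon_d}{2s}\le\av{\square}^{(d)}_g\le\av{\square}_{g_+}+\frac{g^2\epsilon_d}{2s}.
\label{sandwich}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{errors}. For $g\le1$ one has $\av{\square}_g\ge g^2/10$, by Eq.~\eqref{moments} below. Taking $s=\sqrt{\epsilon_d}$, the truncated curve therefore follows the exact one with relative deviations $O(\sqrt{\epsilon_d})$ in both $g$ and $\av{\square}$. The constants do not depend on $N$, so a fixed $d$ gives a fixed precision up to the thermodynamic limit and down to $g\to0$.

\section{\label{conclusions}Conclusions}

We have proved that the RDB converges exponentially for pure 2+1D cQED, uniformly in the coupling and in the volume. The bounds cover the vacuum, low-energy spectra and real-time evolution, and their logarithmic dependence on the precision cannot be improved uniformly in $g$ by another local basis. The growth of the electric cutoff at weak coupling is thus a property of that basis, and not of the gauge theory.

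Three limitations remain. First, the constants are conservative. On open lattices we prove a decay rate $1/2$ for the discarded weight, while the optimal weak-coupling rate in the bulk is $\ln(1/\zeta_p)\simeq2.95$. Our bounds therefore do not certify the truncations $d=3$ or $5$ used in practice. Second, with dynamical fermions our prefactor is not uniform in the volume. Third, the proof uses the Abelian dual variables of two spatial dimensions. The electric bounds of Refs.~\cite{FangTong,LiangQian} also apply in 3+1D, and finding coupling-independent bounds there and for non-Abelian groups is a natural next step.

\appendix

\section{\label{lattice}Lattice constants for arbitrary sizes and boundary conditions}

Let $J$ be the linear map from the independent angles to all plaquette angles, so that $J\delta_p=e_p$. It is a bijection onto the range of $\Delta$, and $JKJ^T=\Delta$. On the torus, the last identity expresses the invariance of $x\cdot\Delta x$ under constant shifts of $x$. For $x=\Delta^{-1}Ja$ it gives $J^Tx=K^{-1}a$, and hence
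\begin{equation}
a\cdot K^{-1}a=(Ja)\cdot\Delta^{-1}(Ja).
\label{J}
\end{equation}
We also have $K_{pp}=4$ and $\sum_q|K_{pq}|\le8$. In particular, $K\le8$ and $G\ge(K^{-1})_{pp}\ge1/4$.

\emph{Open boundary conditions.} We expand $\Delta^{-1/2}=\frac12\sum_m\frac{(1/2)_m}{m!}(A/4)^m$. The diagonal of $(A/4)^{m}$ vanishes for odd $m$. For $m=2j$ it is at most the return probability $[(1/2)_j/j!]^2$ of the random walk on $\mathbb Z^2$. The formulas of Clausen and Gauss \cite{DLMF} then give
\begin{equation}
\kappa_p\le\kappa_\infty=\tfrac12\,{}_3F_2\big(\tfrac14,\tfrac34,\tfrac12;1,1;1\big)=\tfrac12\,{}_2F_1\big(\tfrac18,\tfrac38;1;1\big)^2=\frac{\pi}{2\,\Gamma(5/8)^2\,\Gamma(7/8)^2}=0.6428\ldots
\end{equation}
Far from the boundary, $\kappa_p\to\kappa_\infty$. The same expansion gives $\mu_p\to2\,{}_3F_2(-\frac14,\frac14,\frac12;1,1;1)\simeq1.916$.

The eigenvalues of $\Delta$ are at least $4[j^2/(\ell+1)^2+k^2/(\ell'+1)^2]$, with $1\le j\le\ell$ and $1\le k\le\ell'$. The squared components of its eigenvectors are at most $4/[(\ell+1)(\ell'+1)]$. Bounding the sum over $k$ by an integral gives $G\le\frac\pi2\sum_{j\le\ell}j^{-1}\le2(1+\ln\ell)$.

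\emph{Periodic boundary conditions.} The squared Fourier components of $e_p$ are at most $4/\ell^2$. Label the momenta by integers $|m_1|,|m_2|\le\ell/2$. At most $8j$ of them have $\max_i|m_i|=j\ge1$, and their eigenvalues are at least $(4j/\ell)^2$. Summing over $j\le\ell/2$ gives $\kappa\le4$ and $G\le2\sum_{j\le\ell/2}j^{-1}$. On the minimal torus the spectrum of $\Delta$ is $\{0,4,4,8\}$, so $\mu_p=1+1/\sqrt2$. There $\kappa_p=\mu_p/2$ for the neighbors of $p_R$, and $\kappa_p=1$ for the remaining plaquette.

\section{\label{single}Properties of the single-plaquette Hamiltonian}

We drop the index $p$ and write
\begin{equation}
h=2b^2D^2,\qquad D=(-\partial_\theta^2+U)^{1/2},\qquad U(\theta)=\frac{1-\cos\theta}{2b^4}.
\end{equation}
The eigenvalues of $h$ are $\varepsilon_0\le\varepsilon_1\le\dots$, and its positive ground state is $\phi$.

\subsection{Spectral bounds}

We need three estimates:
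\begin{equation}
\varepsilon_0\le1,\qquad \varepsilon_{d-1}\le\pi d+\frac{b^2d^2}{2},\qquad D\ge D_*\equiv\max\Big\{\frac1b\sqrt{\frac{2n}{\pi}},\frac n2\Big\}\ \text{ on the range of }Q_p,
\label{levels}
\end{equation}
where $n=d-1/2$.

For the first, take as trial state the square root of a periodized Gaussian density of variance $b^2$. Its magnetic energy is $(1-e^{-b^2/2})/b^2\le1/2$. By the Cauchy--Schwarz inequality, periodization does not increase the electric energy, which is thus at most $1/2$.

For the second, use the lowest $d$ Dirichlet modes of the interval $|\theta|\le L/2$, with $L=\min\{2\pi,2b\sqrt{\pi d}\}$. On their span the energy is at most $2\pi^2b^2d^2/L^2+L^2/(8b^2)$, which gives the claim.

For the third, $U\ge0$ implies that the eigenvalue of $D$ with index $d$ is at least $\lceil d/2\rceil$. Next, the condition $f(\pi)=0$ has codimension one, and $U\ge\theta^2/(\pi^2b^4)$ on $[-\pi,\pi]$. By the min-max principle, the eigenvalue of $D^2$ with index $d$ is at least that with index $d-1$ of $-\partial_\theta^2+\theta^2/(\pi^2b^4)$ on the line. The latter is $(2d-1)/(\pi b^2)$.

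\subsection{From complex angles to the single-plaquette basis}

\begin{lemma}\label{Lwave}
Let $f$ be entire and $2\pi$-periodic, and let $y>0$ and $m\ge0$. Suppose that $|f(x+i\eta)|\le F(x)e^{m|\eta|}$ for real $x$ and $|\eta|\le y$. Then $f$ is in the domain of $\cosh(yD)$, and for every $\omega>0$
\begin{equation}
\big|[\cosh(yD)f](x)\big|\le2F(x)\exp\Big\{\frac{\omega y}{2}+\frac1{2\omega}\int_0^y\Big[m^2+\frac{\cosh\eta-\cos x}{2b^4}\Big]d\eta\Big\}.
\label{wave}
\end{equation}
\end{lemma}

\begin{proof}
Along $z=x+i\eta$, the equation $\partial_s^2u=-\partial_z^2u+Uu$ is a wave equation in $(s,\eta)$. With data $u(0)=f$ and $\partial_su(0)=0$, its integral form is
\begin{equation}
u(s,z)=\frac{f(z+is)+f(z-is)}{2}+\frac12\int_0^sds'\int_{|\eta|\le s-s'}d\eta\,U(z+i\eta)\,u(s',z+i\eta).
\end{equation}
On bounded sets, the $k$th term of the iteration is at most $C^{k+1}/(2k)!$. The series thus defines a solution that is smooth in $s$ and entire and periodic in $z$. Its coefficient along an eigenfunction of $D$ with eigenvalue $\lambda$ obeys $c''=\lambda^2c$ and $c'(0)=0$. Therefore $u(y,\cdot)=\cosh(yD)f$.

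Fix $x$. On the triangle $0\le s\le y$, $|\eta|\le y-s$,
\begin{equation}
|U(x+i\eta)|=\frac{\cosh\eta-\cos x}{2b^4}\le\bar U(s)\equiv\frac{\cosh(y-s)-\cos x}{2b^4}.
\end{equation}
The kernel of the integral equation is positive. Term by term, $|u(s,x+i\eta)|$ is therefore bounded by the solution with potential $\bar U(s)$ and initial value $2F(x)\cosh(m\eta)$. This solution is $2F(x)\cosh(m\eta)X(s)$, where $X''=(m^2+\bar U)X$, $X(0)=1$ and $X'(0)=0$. Finally, $Z=X^2+X'^2/\omega^2$ satisfies $Z'\le[\omega+(m^2+\bar U)/\omega]Z$. Integrating and using $X\le\sqrt Z$ gives Eq.~\eqref{wave}.
\end{proof}

\section{\label{local}Localization of the low-energy states}

In this Appendix $p$ is an independent plaquette and $T_\tau=e^{-\tau(H-E_0)}$. This operator preserves positivity in the angle representation and has norm one.

\subsection{Real angles}

\begin{lemma}\label{Llocal}
As quadratic forms, $V_p\le H-E_0+1$.
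\end{lemma}

\begin{proof}
The operator $H'=H-V_p$ has a unique positive ground state $\psi'$, of energy $E'$. In the electric basis, the off-diagonal elements of $H'$ are nonpositive. Replacing the Fourier coefficients of $\psi'$ by their moduli cannot raise the energy, so by uniqueness they are nonnegative. The same holds for the single-plaquette ground state $\phi$ with $b=g$. Consequently $\phi^2$, and the marginal density $w(\theta_p)$ of $\psi'^2$, also have nonnegative Fourier coefficients.

We use $\phi(\theta_p)\psi'$ as a trial state for $H$. Since $K_{pp}=4$, integration by parts and the eigenvalue equation for $\phi$ give
\begin{equation}
\av{\phi\psi',(H-E')\phi\psi'}=\int w\,\big[2g^2(\partial\phi)^2+V_p\phi^2\big]=\varepsilon_0\int w\,\phi^2+g^2\int w\,\partial^2(\phi^2).
\end{equation}
In Fourier space the last integral is a sum of nonpositive terms. Hence $E_0\le E'+\varepsilon_0\le E'+1$, and $H-E_0\ge V_p+E'-E_0\ge V_p-1$.
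\end{proof}

The positivity used here is of the kind underlying Ginibre's inequalities \cite{Ginibre}.

\begin{lemma}\label{Lagmon}
For $\tau\ge\frac12\ln3$, we have $\|e^{2V_p/5}\,T_\tau\|\le\sqrt3$.
\end{lemma}

\begin{proof}
Let $v=e^{\lambda(t)V_p}T_t\chi$, with $\chi$ smooth and $\lambda(t)=\frac12\tanh2t$. Integration by parts gives
\begin{equation}
\frac12\frac{d}{dt}\|v\|^2=\big\langle v,\big[\dot\lambda V_p+2g^2\lambda^2(\partial_{\theta_p}V_p)^2-(H-E_0)\big]v\big\rangle .
\end{equation}
Now $2g^2(\partial_{\theta_p}V_p)^2\le4V_p$ and $\dot\lambda+4\lambda^2=1$. By Lemma~\ref{Llocal}, the right-hand side is at most $\|v\|^2$, so $\|v\|\le e^t\|\chi\|$. At $t=\frac12\ln3$ we have $\lambda=2/5$. Larger times follow from the semigroup property.
\end{proof}

\subsection{Complex angles}

\begin{lemma}\label{Lshift}
Let $\chi$ be a trigonometric polynomial and $\tau>0$. Then $T_\tau\chi$ is entire, and for real $\theta$ and $\eta$
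\begin{equation}
\big|(T_\tau\chi)(\theta+i\eta\delta_p)\big|\le e^{(\kappa+G/\tau)Y(\eta)}\,(T_\tau|\chi|)(\theta),\qquad Y(\eta)\equiv\frac{\cosh\eta-1}{g^2}.
\end{equation}
\end{lemma}

\begin{proof}
In each norm $\|e^{c\sum_q|R_q|}\cdot\|$, the operator $e^{-tH_E}$ is a contraction and $H_B$ is bounded. The Dyson series in $H_B$ thus converges in all these norms, and $T_t\chi$ is entire.

Take a smooth real path $a(t)$ from $a(0)=0$ to $a(\tau)=\eta\delta_p$, and let $v(t,\theta)=(T_t\chi)(\theta+ia(t))$. With $\mathcal A=K^{-1}\dot a/g^2$, completing the square gives
\begin{equation}
\partial_tv=\frac{g^2}{2}(\partial+i\mathcal A)\cdot K(\partial+i\mathcal A)v+\Big[\frac{\dot a\cdot K^{-1}\dot a}{2g^2}-H_B(\theta+ia)+E_0\Big]v .
\label{shifted}
\end{equation}
Writing $\alpha=Ja$, we have $\operatorname{Re}H_B(\theta+ia)\ge H_B(\theta)-g^{-2}\sum_{q\in\Lambda}(\cosh\alpha_q-1)$. We now use Kato's inequality \cite{Kato}, which states that, as distributions,
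\begin{equation}
\operatorname{Re}\Big[\frac{\bar v}{|v|}(\partial+i\mathcal A)\cdot K(\partial+i\mathcal A)v\Big]\le\partial\cdot K\partial|v| .
\end{equation}
Together with Eq.~\eqref{J}, it yields $\partial_t|v|\le[-(H-E_0)+c(t)]|v|$, where
\begin{equation}
g^2c(t)=\frac12\dot\alpha\cdot\Delta^{-1}\dot\alpha+\sum_{q\in\Lambda}(\cosh\alpha_q-1).
\end{equation}
Since $T_t$ preserves positivity, $|v(\tau)|\le\exp(\int_0^\tau c\,dt)\,T_\tau|\chi|$.

We choose $\alpha(t)=\eta\,[\sinh(t\Omega)/\sinh(\tau\Omega)]\,e_p$, with $\Omega=\Delta^{1/2}$ on the range of $\Delta$. It solves the Laplace equation $-\ddot\alpha+\Delta\alpha=0$, and the maximum principle gives $|\alpha_q(t)|\le|\eta|$. The function $(\cosh x-1)/x^2$ increases with $|x|$ and is at least $1/2$. Therefore
\begin{equation}
\int_0^\tau c\,dt\le\frac{Y(\eta)}{\eta^2}\int_0^\tau\big(\dot\alpha\cdot\Delta^{-1}\dot\alpha+|\alpha|^2\big)dt=Y(\eta)\;e_p\cdot\Omega^{-1}\coth(\tau\Omega)\,e_p .
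\end{equation}
The inequality $\coth x\le1+1/x$ completes the proof.
\end{proof}

We record the consequences for the vacuum. By density, and letting $\tau\to\infty$, Lemma~\ref{Lshift} gives $\|e^{\pm\eta R_p}\psi_0\|\le e^{\kappa Y(\eta)}$. To second order in $\eta$, this bounds $\av{R_p^2}$. Next, set $u=\av{1-\cos\theta_p}$. The uncertainty relation for $R_p$ and $\sin\theta_p$ gives $2u\av{R_p^2}\ge(1-u)^2/4\ge(1-2u)/4$. Including Lemma~\ref{Llocal}, we obtain
\begin{equation}
\av{2g^2R_p^2}\le\kappa,\qquad\av{V_p}\le1,\qquad\av{1-\cos\theta_p}\ge\frac{g^2}{4\kappa+2g^2}.
\label{moments}
\end{equation}

\section{\label{proof}Bound on the discarded weight}

\subsection{Proof of Theorem~\ref{T1}}

Set $r=g^2/b^2$, $\kappa_0=0.65$, $\tau=8G\ge2$ and $Y=Y(y)$, for some $y>0$. We apply Lemma~\ref{Lwave} to $T_\tau\chi$ as a function of $\theta_p$, at fixed values of the other independent angles. By convexity, $Y(\eta)\le Y|\eta|/y$ for $|\eta|\le y$. Since $\kappa\le\kappa_0\xi$, Lemma~\ref{Lshift} allows us to take
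\begin{equation}
m=\frac{\kappa_0Y}{y},\qquad F=e^{[\kappa_0(\xi-1)+1/8]Y}\,T_\tau|\chi| .
\end{equation}
We choose $\omega=5r^2Y/(4y)$. We also use
\begin{equation}
\frac{\cosh\eta-\cos\theta_p}{2b^4}=\frac{r^2}{2g^2}\big[V_p+Y(\eta)\big],\qquad\int_0^yY(\eta)\,d\eta\le\frac{yY}{3},\qquad\frac{y^2}{2g^2}\le Y .
\end{equation}
The exponent in Eq.~\eqref{wave} is then at most
\begin{equation}
\frac25V_p+\Big[\frac{5r^2}{8}+\frac{2\kappa_0^2}{5r^2}+\frac2{15}\Big]Y\le\frac25V_p+rY .
\end{equation}
For the last step, note that the bracket is convex in $r$. It is below $0.798$ at $r=4/5$ and below $1.22$ at $r=5/4$, so it is at most $r$ on the range \eqref{range}.

On that range, $r+\kappa_0(\xi-1)+1/8\le1.16\,\xi r$. Moreover, $rY=(\cosh y-1)/b^2$. We take the $L^2$ norm and apply Lemma~\ref{Lagmon}. Trigonometric polynomials are dense and $\cosh(yD)$ is closed, so
\begin{equation}
\|\cosh(yD)\,T_\tau\|\le2\sqrt3\,\exp\Big[1.16\,\xi\,\frac{\cosh y-1}{b^2}\Big].
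\label{coshbound}
\end{equation}

We now set $y=n/(2\xi D_*)$, with $n=d-1/2$. By Eq.~\eqref{levels}, $y\le1$ and $y^2/b^2\le\pi n/(8\xi^2)$. For $y\le1$ we have $\cosh y-1\le0.544\,y^2$. The exponent in Eq.~\eqref{coshbound} is thus at most $0.248\,n/\xi$. On the range of $Q_p$ we have $\cosh(yD)\ge\frac12e^{yD_*}=\frac12e^{n/(2\xi)}$, and hence
\begin{equation}
\|Q_pT_\tau\|\le4\sqrt3\,e^{-n/(4\xi)}\le8\,e^{-d/(4\xi)}.
\end{equation}
Equation~\eqref{main} follows from $\PW=T_\tau\,e^{\tau(H-E_0)}\PW$ and $\|e^{\tau(H-E_0)}\PW\|\le e^{8GW}$.

If $d\ge3\xi$, then $yD_*\ge1$, and $\lambda e^{-y\lambda}$ decreases for $\lambda\ge D_*$. The same argument gives $\|h_p^{1/2}Q_p\PW\|\le(2b^2D_*^2)^{1/2}\delta$. Finally, $2b^2D_*^2=\max\{4n/\pi,\,b^2n^2/2\}\le\hat g^2d^2$. \qed

\subsection{Proof of Corollary~\ref{C2}}

We repeat the proof of Lemma~\ref{Lshift} for $e^{-t(H_c-E_0)}\chi$, with $|v|$ the norm in the fermionic space. In Eq.~\eqref{shifted}, $\mathcal A$ is replaced by $\mathcal A+\varrho$, and the bracket acquires the terms $\dot a\cdot\varrho-E_C-M(\theta+ia)$. Kato's inequality still holds, because the components of $\varrho$ are Hermitian and independent of $\theta$. The term $-E_C\le0$ can be dropped.

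The result is the bound of Lemma~\ref{Lshift}, with the \emph{pure gauge} function $T_\tau|\chi|$ on the right and one additional factor. For static sources this factor is $\exp\int_0^\tau\dot a\cdot\varrho\,dt=e^{\eta\varrho_p}$. For fermions it is at most
\begin{equation}
\exp\int_0^\tau\Big(\|\dot a\cdot\varrho\|+\sup_\theta\|M(\theta+ia)\|\Big)dt .
\end{equation}
Neither $\tau$ nor the path depends on $g$, and only $|\eta|\le y\le1$ is used. The factor is therefore bounded as claimed. Lemma~\ref{Lwave} holds for vector-valued functions, and the rest of the proof is unchanged. \qed

\section{\label{errors}Errors of the truncated Hamiltonian}

We write $S=\hat g^2d^2$ and $Q=1-\Pi$. Since $Q\le\sum_pQ_p$, Theorem~\ref{T1} gives $\|Q\PW\|\le\sqrt N\delta$. For $d\ge3$, Eq.~\eqref{levels} gives $\varepsilon_{d-1}\le1.7S$. On the torus, $|\sin\sum_px_p|\le\sum_p|\sin x_p|$ implies
\begin{equation}
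V_{p_R}\le N\sum_{p\ne p_R}V_p .
\label{ref}
\end{equation}

\subsection{Proof of Theorem~\ref{T2}}

Let $h_E$ and $h_B$ be the two terms of Eq.~\eqref{h}. Integration by parts gives
\begin{equation}
2\operatorname{Re}\av{h_Ef,h_Bf}=4b^2\int h_B|\partial f|^2-2\int\cos\theta\,|f|^2\ge-2\|f\|^2 .
\end{equation}
Hence $\|h_E\Pi_p\|$ and $\|h_B\Pi_p\|$ are at most $(\varepsilon_{d-1}^2+2)^{1/2}\le2S$. It follows that $g^2\|R_pR_q\Pi\|\le5S/4$ and $\|V_p\Pi\|\le5S/2$ for all independent $p$ and $q$. Summing the terms of $H$ and using Eq.~\eqref{ref}, we find $\|H\Pi\|\le10\,\mathcal NS$.

The exact solution $\psi(t)$ stays in the range of $\PW$ and obeys $i\partial_t\Pi\psi(t)=H^{(d)}\Pi\psi(t)+\Pi HQ\psi(t)$. The last term has norm at most $10\,\mathcal NS\sqrt N\delta$. Duhamel's formula and $\|Q\psi(t)\|\le\sqrt N\delta$ give Eq.~\eqref{dyn}.

For the spectrum, the lower bound is the min-max principle. For the upper bound, let $\psi$ be a unit vector in the span of the lowest $k+1$ eigenstates, and set $\tilde H=H-E_k$. Then
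\begin{equation}
\av{\Pi\psi,\tilde H\Pi\psi}=\av{\psi,\tilde H\psi}-2\operatorname{Re}\av{Q\psi,Q\tilde H\psi}+\av{Q\psi,\tilde HQ\psi}.
\end{equation}
The first term is nonpositive, and the second is at most $2WN\delta^2$. For the third, $E_k\ge0$, $K\le8$ and Eq.~\eqref{ref} give $\tilde H\le\frac52(\mathcal N/N)\sum_ph_p$. Moreover, $Qh_p\le Q_ph_p+\varepsilon_{d-1}Q$, whose expectation value is at most $2.7SN\delta^2$ by Theorem~\ref{T1}. The third term is thus at most $7\mathcal NSN\delta^2$. Since $\|\Pi\psi\|^2\ge1/2$, the vectors $\Pi\psi$ span a trial space of dimension $k+1$, and the min-max principle gives Eq.~\eqref{spec}. \qed

\subsection{Proof of Theorem~\ref{T4}}

For the energy it suffices to take $b_p=g$. Then $H=\sum_ph_p-g^2\sum_{\av{pq}}R_pR_q$, with at most $2N$ neighboring pairs. The norm of $\Pi\psi_0$ is not controlled at large $N$, so we use a mixed trial state. On each plaquette of the vacuum we apply the channel
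\begin{equation}
\sigma\mapsto\Pi_p\sigma\Pi_p+\operatorname{tr}(Q_p\sigma)\,|\phi\rangle\langle\phi| .
\end{equation}
The output is supported on the range of $\Pi$. The dual channel maps $h_p$ to $\Pi_ph_p+\varepsilon_0Q_p\le h_p$. It maps $R_p$ to $\Pi_pR_p\Pi_p$, because $\av{\phi,R_p\phi}=0$.

Only the pair terms can therefore raise the energy. For one pair, let $X=g^2R_pR_q$, $\Pi'=\Pi_p\Pi_q$, $Q'=1-\Pi'$ and $B=(h_p+h_q)/4$. Then $\pm X\le B$, and $B$ commutes with $\Pi'$. The change in $\av{X}$ is bounded by
\begin{equation}
\big|\av{Q'\psi_0,X\psi_0}+\av{\Pi'\psi_0,XQ'\psi_0}\big|\le2\av{Q'B}^{1/2}\av{B}^{1/2}.
\end{equation}
By Eq.~\eqref{moments}, $\av{B}\le(1+\kappa)/2\le0.825$. Both $Q'h_p$ and $Q'h_q$ are at most $Q_ph_p+Q_qh_q$, so $\av{Q'B}\le S\delta^2$ with $\delta=8e^{-d/4}$. Summing over pairs, the energy increases by at most $4\sqrt{0.825}\,N\hat gd\,\delta\le N\epsilon_d$. This proves Eq.~\eqref{density}.

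For Eq.~\eqref{sandwich}, let $\varphi$ be the truncated ground state. For $0<|s|<1$, the operator $H+sH_B$ is proportional to the Hamiltonian at coupling $g(1+s)^{-1/4}$. Let $\psi_s$ be its ground state. The variational principle gives
\begin{equation}
E_0+N\epsilon_d+s\av{H_B}_\varphi\ge\av{H+sH_B}_\varphi\ge\av{H+sH_B}_{\psi_s}\ge E_0+s\av{H_B}_{\psi_s}.
\end{equation}
The two signs of $s$ give the two inequalities, since $H_B=2N\square/g^2$. \qed

\section{\label{weak}Weak coupling limit}

\subsection{Proof of Theorem~\ref{T3}}

We use the standard harmonic approximation \cite{Simon}, whose argument is short in this setting. Put $x=\theta/g$, with $\theta\in[-\pi,\pi]^N$, and extend wave functions by zero to $\mathbb R^N$. The kinetic term becomes $-\frac12\partial_x\cdot K\partial_x$. The potential is at least $2|x|^2/\pi^2$ and converges locally uniformly to $|Jx|^2/2$. States of bounded energy therefore form a precompact family in $L^2(\mathbb R^N)$. Lower semicontinuity of the energy, together with cut-off oscillator eigenfunctions as trial states, shows that each eigenvalue converges to the harmonic one. The eigenfunctions of simple limiting levels converge in $L^2$. The same holds for $h_p$ at fixed $b_p/g$.

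Because $JKJ^T=\Delta$, the limiting vacuum is proportional to $\exp[-\frac12(Jx)\cdot\Delta^{-1/2}Jx]$. Thus $\rho_p$ converges in trace norm to a centered Gaussian state with
\begin{equation}
\av{x_p^2}=\mu_p/2,\qquad\av{-\partial_{x_p}^2}=\kappa_p/2,
\end{equation}
and no symmetrized cross correlation. This is a thermal oscillator state. Its eigenvalues are $(1-\zeta_p)\zeta_p^{\,j}$ for $j\ge0$, and its eigenfunctions are the Hermite functions with ground state $\exp(-\frac12\sqrt{\kappa_p/\mu_p}\,x_p^2)$.

A rank-$d$ projector captures at most the sum of the $d$ largest eigenvalues, which tends to $1-\zeta_p^{\,d}$. The eigenfunctions of $h_p$ tend to the Hermite functions with ground state $\exp(-g^2x_p^2/4b_p^2)$. The two families coincide when $4b_p^4/g^4=\mu_p/\kappa_p$. Finally, $gR_p$ converges in distribution to a Gaussian of variance $\kappa_p/2$, which proves the statement on the electric cutoff. \qed

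On a rectangle, the Cauchy--Schwarz inequality gives $\kappa_p\mu_p\ge1$, with equality only if $\delta_p$ is an eigenvector of $\Delta$. Hence $\zeta_p>0$ for $N\ge2$.

\subsection{Proof of Corollary~\ref{C1}}

On a fixed lattice, the gap $\gamma=E_1-E_0$ is positive and continuous in $g$. It has a positive limit as $g\to0$, by the previous Subsection. As $g\to\infty$, $\gamma/g^2$ tends to the positive gap of $\frac12R\cdot KR$. Thus $\gamma\ge c\,\hat g^2$, where $c$ and $C$ now denote positive constants depending only on the lattice.

Let $\varphi$ be the truncated ground state, with $\av{\psi_0,\varphi}\ge0$. For $d\ge d_0$, Eq.~\eqref{spec} bounds its excess energy by $\delta E\le C\hat g^2d^2e^{-d/(2\xi)}$. Consequently,
\begin{equation}
\|\varphi-\psi_0\|^2\le\frac{2\,\delta E}{\gamma},\qquad\|H_B^{1/2}(\varphi-\psi_0)\|^2\le\delta E+E_0\|\varphi-\psi_0\|^2 .
\end{equation}
For $g\ge1$, the claim follows from the first inequality, because $\|\square\|\le1$ and $\av{\square}\ge c$ by Eq.~\eqref{moments}. For $g\le1$, we have $E_0\le C$, and Eq.~\eqref{moments} gives $\av{H_B}\ge c$. The second inequality then bounds the relative change of $\av{H_B}$, and hence of $\av{\square}$, by $Cd\,e^{-d/(4\xi)}$. \qed

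\begin{thebibliography}{99}
\bibitem{KS} J. Kogut and L. Susskind, Phys. Rev. D \textbf{11}, 395 (1975).
\bibitem{Banuls} M. C. Ba\~nuls \emph{et al.}, Eur. Phys. J. D \textbf{74}, 165 (2020).
\bibitem{Meth} M. Meth \emph{et al.}, Nat. Phys. \textbf{21}, 570 (2025).
\bibitem{Tong} Y. Tong, V. V. Albert, J. R. McClean, J. Preskill, and Y. Su, Quantum \textbf{6}, 816 (2022).
\bibitem{Abrahamsen} N. Abrahamsen, Y. Tong, N. Bao, Y. Su, and N. Wiebe, arXiv:2203.16012.
\bibitem{Ciavarella} A. N. Ciavarella, S. Hariprakash, J. C. Halimeh, and C. W. Bauer, arXiv:2508.00061.
\bibitem{Yang} J. Yang, C. F. Kane, and S. Jabeen, arXiv:2604.24896.
\bibitem{FangTong} D. Fang and Y. Tong, \emph{Improved digitization bounds for U(1) lattice gauge theory via semiclassical analysis}, arXiv:2611.26720.
\bibitem{LiangQian} Y. Liang and C. Qian, \emph{Low-energy spectral-window truncation for compact U(1) lattice gauge theory}, arXiv:2611.14188.
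\bibitem{Kaplan} D. B. Kaplan and J. R. Stryker, Phys. Rev. D \textbf{102}, 094515 (2020).
\bibitem{Haase} J. F. Haase \emph{et al.}, Quantum \textbf{5}, 393 (2021).
\bibitem{BauerGrabowska} C. W. Bauer and D. M. Grabowska, Phys. Rev. D \textbf{107}, L031503 (2023).
\bibitem{Fontana} P. Fontana, M. Miranda-Riaza, and A. Celi, Phys. Rev. X \textbf{15}, 031065 (2025).
\bibitem{RDB} M. Miranda-Riaza, P. Fontana, and A. Celi, \emph{Renormalized dual basis for scalable simulations of 2+1D compact quantum electrodynamics}, arXiv:2510.18594.
\bibitem{Jakobs} T. Jakobs \emph{et al.}, arXiv:2510.27611.
\bibitem{Negro} A. Negro \emph{et al.}, arXiv:2606.20029.
\bibitem{Agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, 1982).
\bibitem{McBryan} O. A. McBryan and T. Spencer, Commun. Math. Phys. \textbf{53}, 299 (1977).
\bibitem{Vemuri} M. K. Vemuri, \emph{Hermite expansions and Hardy's theorem}, arXiv:0801.2234.
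\bibitem{Srednicki} M. Srednicki, Phys. Rev. Lett. \textbf{71}, 666 (1993).
\bibitem{Zhang} C. Zhang, E. Jeckelmann, and S. R. White, Phys. Rev. Lett. \textbf{80}, 2661 (1998).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Eqs. 16.12.2 and 15.4.20.
\bibitem{Ginibre} J. Ginibre, Commun. Math. Phys. \textbf{16}, 310 (1970).
\bibitem{Kato} T. Kato, Israel J. Math. \textbf{13}, 135 (1972).
\bibitem{Simon} B. Simon, Ann. Inst. Henri Poincar\'e A \textbf{38}, 295 (1983).
\end{thebibliography}

\end{document}
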